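\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\e}{\mathfrak e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wK}{\widetilde K}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf Anomaly free gauged supergravities of maximal rank\\[3pt] in six dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\begin{center}{\bf Abstract}\end{center}

We study $N=(1,0)$ supergravity in six dimensions with one tensor multiplet and gauge group $G\times U(1)_R$, allowing any number of simple and abelian factors in $G$ and any matter representations. We show that local anomaly cancellation alone forces ${\rm rank}\,G\le 25$ and $n_V\le 764$. Both bounds are sharp, and the second is reached only by a new model with $G=\Spin(36)\times E_7$. The main tool is a sum rule which bounds the Sugawara central charge of $G$ by 25. We then classify the models of rank 25. There are exactly 97, one for each even lattice of rank 25 and determinant 2 that is not the sum of $A_1$ and a Niemeier lattice. All of them have positive gauge kinetic terms and meet the Monnier--Moore criteria for global anomaly freedom. They include models with five, eight and thirteen simple factors.

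\tableofcontents

\section{Introduction}

Gauging the $R$-symmetry of $(1,0)$ supergravity in six dimensions generates a positive potential and leads to the supersymmetric Minkowski$_4\times S^2$ vacuum of Salam and Sezgin \cite{SS}. No string construction of the anomaly free theories of this type is known, so they are a useful test of how much low energy consistency can determine by itself. They are also scarce, because the $R$-symmetry anomalies impose an extra equation for each factor of the gauge group.

For $n_T=1$, the first anomaly free model had gauge group $E_6\times E_7\times U(1)_R$ \cite{RSSS}. Two similar ones appeared in \cite{AKR,AK}, and many solutions built from $SU(2)$ and $U(1)$ in \cite{ST}. Becker, Kehagias, Sezgin, Tennyson and Violaris \cite{BKSTV} scanned products of up to three simple factors of rank at most ten, and found six more. They also noticed that none of these models has neutral hypermultiplets. A search with up to four factors raised the count to about two dozen, and their global anomalies were examined \cite{BST}. Eleven further models were added in \cite{BY}. Related searches treat $Sp(1)_R$ gauging \cite{BSY} and diagonal gaugings \cite{GPSS}.

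The $U(1)_R$ results above come from scans in which the rank and the number of factors are limited in advance. They do not tell us how large the gauge group can be, or why solutions exist. In ungauged supergravity, finiteness for $n_T<9$ was shown in \cite{KT,KMT}, and explicit bounds were obtained from BPS strings in \cite{KVX}. We know of no explicit bound for the $U(1)_R$ gauged theories.

In this paper we remove the limits on groups and representations. As in \cite{BKSTV}, the hyperfermions are neutral under $U(1)_R$, and we take $n_T=1$. The remaining gauge group $G$ is any compact group without drones, that is, without $U(1)$ factors under which nothing is charged. Each factor of $G$ has a dimension $d_i$, a dual Coxeter number $h_i$, and a level $k_i$, which is one component of its Green--Schwarz vector. Our results are as follows.
\begin{itemize}
\item[(A)] Every locally anomaly free model has $k_i\ge1$ for all simple factors, and
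\begin{equation}
{\rm rank}\,G\ \le\ c:=\sum_i\frac{k_id_i}{k_i+h_i}\ \le\ 25\ .
\label{main}
\end{equation}
\item[(B)] Every such model has $n_V\le764$, with equality only for the model \eqref{m1} below.
\item[(C)] There are exactly 97 such models with ${\rm rank}\,G=25$. They correspond to the even lattices $L$ of rank 25 and determinant 2 whose dual $L^*$ has no vector of norm $1/2$. The roots of $G$ are the vectors of norm 2 in $L$, and the weights of the half-hypermultiplets are the vectors of norm $5/2$ in $L^*$. All 97 satisfy the global and positivity conditions imposed in \cite{BST,BY}.
\end{itemize}
We know of five of the 97 in the literature. Their groups are $E_7\times E_8\times\Spin(20)$ and $E_7\times SU(10)^2$ \cite{BKSTV}, $E_7^3\times\Spin(8)$ and $E_7\times \Spin(12)^3$ \cite{BST}, and $E_8\times SU(18)$ \cite{BY}. Some of the new ones, with $\hf$ marking half-hypermultiplets, are
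\begin{align}
&\Spin(36)\times E_7\times U(1)_R: && \hf(36,56)\ ,\label{m1}\\
&SU(24)\times SU(3)\times U(1)_R: && (276,3)\ ,\\
&\Spin(24)\times E_7\times\Spin(12)\times U(1)_R: && \hf(24,1,32)+\hf(1,56,12)\ ,\\
&E_6\times SU(6)^3\times\Spin(8)\times U(1)_R: && (1,6,6,6,1)+\hf(1,20,1,1,8_v)\nonumber\\
&&&+\hf(1,1,20,1,8_s)+\hf(1,1,1,20,8_c)\ .
\end{align}

Several of our tools have a history elsewhere. The lattices were classified by Borcherds \cite{B1,B2}, and the number 97 rests on his list. The use of theta series with harmonic coefficients follows Venkov's treatment of the Niemeier lattices \cite{Venkov}. That modular invariance produces Green--Schwarz factorization is due to Schellekens and Warner \cite{SW}, and our sum rules resemble Schellekens' trace identities at $c=24$ \cite{Sch}. The inequality of section \ref{sec:root} is similar to the string probe bound of \cite{KSV}, although we assume nothing about strings.

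Section 2 writes the anomaly equations as polynomial identities. Section 3 derives the sum rules and proves (A) and (B). Section 4 constructs the lattice models and proves (C). Section 5 contains our conclusions, and the appendix lists explicit spectra.

\section{The anomaly polynomial and its factorization}

Let $\g\neq0$ be the Lie algebra of $G$, of dimension $d=n_V-1$. The half-hypermultiplets form a pseudo-real representation $X$ of dimension $2n_H$, singlets included. We write $\tr_H=\hf\tr_X$, and $\Tr$ for the adjoint trace. The $\tr R^4$ anomaly vanishes when $n_H=n_V+244$. It is convenient to define
\begin{equation}
t=\frac{n_V+4}{24}\ ,\qquad\text{so that}\qquad d=24t-5\ ,\quad n_H=24t+240\ .
\end{equation}
Up to a constant factor, the rest of the anomaly polynomial is \cite{BKSTV,BST}
\begin{align}
I_8={}&(\tr R^2-4F_R^2)(\tr R^2+4tF_R^2)-4F_R^2\Tr F^2\nonumber\\
&-\tfrac16\tr R^2\,(\tr_HF^2-\Tr F^2)+\tfrac23(\tr_HF^4-\Tr F^4)\ .
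\end{align}
Green--Schwarz cancellation requires $I_8$ to be a product of two real invariant 4-forms. As in \cite{BKSTV}, we do not use the variant of the mechanism that makes abelian vectors massive. Terms $F_R\,\mu_\pm(F)$ with $\mu_\pm$ linear cannot occur in the two factors, since the coefficients of $F_R\tr R^2$ and $F_R^3$ give $\mu_++\mu_-=0=t\mu_+-\mu_-$. Hence
\begin{equation}
I_8=\big(\tr R^2-4F_R^2-2K(F)\big)\big(\tr R^2+4tF_R^2-2\wK(F)\big)
\end{equation}
with invariant quadratic forms $K$ and $\wK$. Comparing coefficients, this holds if and only if, for every Hermitian generator $\xi$,
\begin{align}
\wK(\xi)&=tK(\xi)-\hf\Tr\xi^2\ ,\label{a0}\\
\tr_H\xi^2-\Tr\xi^2&=12\big(K(\xi)+\wK(\xi)\big)\ ,\label{a2}\\
\tr_H\xi^4-\Tr\xi^4&=6K(\xi)\wK(\xi)\ .\label{a4}
\end{align}
By a \emph{model} we mean a pair $(\g,X)$ without drones, with $n_H=d+245$, for which these equations have a solution. Models are counted up to isomorphism, which includes linear redefinitions of the abelian generators. We assume no charge quantization.

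The first two equations give
\begin{equation}
12(t+1)K(\xi)=\tr_H\xi^2+5\Tr\xi^2\ ,
\label{Kpos}
\end{equation}
so $K$ is positive definite. On a simple factor $\g_i$, let $|\xi|^2$ be the invariant norm for which long roots have norm 2, so that $\Tr\xi^2=2h_i|\xi|^2$. On the centre we put $|\xi|^2=K(\xi)$, and split it into orthogonal factors $\g_i=\uu(1)$ with $d_i=k_i=1$ and $h_i=0$. Then
\begin{equation}
K=\sum_ik_i|\xi_i|^2\ ,\qquad \wK=\sum_i\ell_i|\xi_i|^2\ ,\qquad k_i>0\ ,\qquad \ell_i=tk_i-h_i\ .
\label{kl}
\end{equation}
In the conventions of \cite{BST}, with off-diagonal $SO(1,1)$ metric, the anomaly vectors are $a=(-2,-2)$, $b_i=(k_i,\ell_i)$ and $b_R=(2,-2t)$. We write $n_{ij}=b_i\cdot b_j=k_i\ell_j+k_j\ell_i$.

\subsection*{Gauge kinetic terms}

The kinetic terms of $G$ and $U(1)_R$ are positive multiples of $e^\phi K+e^{-\phi}\wK$ and $e^\phi-te^{-\phi}$. Both are positive for large $\phi$. The Gauss--Bonnet condition of \cite{BST} reads $-2e^\phi-2e^{-\phi}<0$ and holds as well. Positivity is therefore automatic. A drone would have $K=\wK=0$, and so no kinetic term, which is why we exclude drones.

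\section{Bounds by means of sum rules}

\subsection{The method}

Equations \eqref{a2} and \eqref{a4} fix the mean and the variance of every quadratic Casimir over the hypermultiplets, and a variance cannot be negative.

Let $C_i=\sum_aT_a^2$, where $T_a$ is an orthonormal basis of $\g_i$. On the adjoint of $\g_i$ we have $C_i=2h_i$. We polarize \eqref{a2} and \eqref{a4}, contract pairs of indices, and use $\sum_aT_aT_bT_a=(C_i-h_i)T_b$. This gives
\begin{align}
(\tr_H-\Tr)\,C_i&=12d_i(k_i+\ell_i)\ ,\nonumber\\
(\tr_H-\Tr)\big(C_iC_j-\tfrac13\delta_{ij}h_iC_i\big)&=(d_id_j+2\delta_{ij}d_i)\,n_{ij}\ .
\end{align}
With \eqref{kl} these become
\begin{equation}
\tr_HC_i=d_i\big(12(t+1)k_i-10h_i\big)\ ,\qquad
\tr_HC_iC_j=d_id_jn_{ij}+4t\,\delta_{ij}\,d_ik_i(k_i+h_i)\ .
\label{cas}
\end{equation}
In particular $n_{ij}\ge0$ for $i\ne j$. The product $k_i(k_i+h_i)$ in the last term singles out two operators,
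\begin{equation}
\Delta=\sum_i\frac{C_i}{2(k_i+h_i)}\ ,\qquad \Delta'=\sum_i\frac{C_i}{2k_i}\ .
\end{equation}

The first is the Sugawara weight. With $c$ as in \eqref{main}, equation \eqref{cas} gives
\begin{equation}
\tr_H\Delta=(6t+11)c-5d\ ,\qquad \tr_H\Delta^2=\hf c\big((t+1)c-d\big)+tc\ ,
\end{equation}
and therefore
\begin{equation}
\boxed{\,n_H\tr_H\Delta^2-(\tr_H\Delta)^2=(25-c)\big((24t^2+1)c-d^2\big)\,}\ .
\label{rule1}
\end{equation}
The left side is non-negative. Since $25(24t^2+1)-d^2=tn_H>0$, the right side is negative if $c>25$. Hence $c\le25$. If $c=25$, every hypermultiplet has $\Delta=5/4$.

For the second operator put $S=\sum_id_ih_i/k_i$ and $\sigma=6(2t-1)^2-S$. Now \eqref{cas} gives $\tr_H\Delta'=6(t+1)d-5S$ and $\tr_H\Delta'^2=\hf d(td-S)+t(d+S)$. Equivalently,
\begin{equation}
\boxed{\,\tr_H\big(\Delta'-t+\tfrac14\big)=5\sigma\ ,\qquad \tr_H\big(\Delta'-t+\tfrac14\big)^2=t\sigma\,}\ .
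\label{rule2}
\end{equation}
Hence $\sigma\ge0$. In terms of $\tau_i=\ell_i/k_i\le t$ we have
\begin{equation}
\sum_id_i\tau_i=19t-6+\sigma\ .
\label{tau}
\end{equation}

\subsection{Restricting to a long root}\label{sec:root}

To turn $c\le25$ into a bound on the rank we need a lower bound on the levels. Fix a simple factor $\g_1$, and write $k,\ell,h$ for $k_1,\ell_1,h_1$. Let $\theta$ be the coroot of a long root, so that $|\theta|^2=2$. Under the corresponding $\su(2)$,
\begin{equation}
\g_1=\su(2)\oplus\m\oplus\p\ ,\qquad \dim\p=4h-8\ ,
\end{equation}
where $\m$ is the centralizer and $\p$ consists of doublets. From \eqref{a2} and \eqref{a4},
\begin{equation}
\tr_H\theta^2=4h+24(k+\ell)\ ,\qquad \gamma:=(k-1)(\ell-1)=\tfrac1{24}\tr_H\theta^2(\theta^2-1)\ .
\label{genus}
\end{equation}
The number $\gamma$ is the usual genus of the factor \cite{KMT}, and it is a non-negative integer. Indeed, $x^2(x^2-1)$ is divisible by 12, and by 24 if $x$ is odd. The eigenvalues of $\theta$ on $X$ come in pairs $\pm x$, and the even ones have even multiplicity because $X$ is pseudo-real.

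Suppose now that $\gamma=0$ and $h+\nu>0$, where $\nu=n_{11}=2k\ell$. Then $X$ is the sum of $\su(2)$ singlets and ${\bf 2}\otimes Z$. Here $Z$ is a real representation of $\m\oplus\bigoplus_{j\ne1}\g_j$, of dimension $4h+24(k+\ell)$.

We use the following consequence of the coset construction for free fermions \cite{GKO}. Let a compact Lie algebra with adjoint trace form $\kappa$ act on a real space $Z$, and put $B(\eta)=\hf\tr_Z\eta^2$. Then the Sugawara central charge obeys
\begin{equation}
\tr\big[B\,(B+\hf\kappa)^{-1}\big]\le\hf\dim Z\ ,
\label{gko}
\end{equation}
where ideals that act trivially are omitted.

The $\theta^2\eta^2$ terms of \eqref{a4} determine $B$. On $\g_j$ it equals $n_{1j}|\eta|^2$, there are no cross terms, and on $\m$
\begin{equation}
B(\eta)=\nu|\eta|^2+\hf\tr_\p\eta^2=(h+\nu)|\eta|^2-\hf\tr_\m\eta^2\ .
\end{equation}
Since $(\g_1,\su(2)\oplus\m)$ is a symmetric pair, the Casimir of $\su(2)\oplus\m$ on $\p$ is $h$. Of this, $3/2$ comes from $\su(2)$. So $\m$ contributes
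\begin{equation}
\frac{\nu(d_1-4h+5)+(h-2)(2h-3)}{h+\nu}
=\frac{\nu d_1+6(\nu+1)^2}{h+\nu}+2h-6\nu-7
\end{equation}
to the left side of \eqref{gko}. The inequality becomes
\begin{equation}
\sum_{j}\frac{d_j\,n_{1j}}{n_{1j}+h_j}\ \le\ 12(k+\ell)+6\nu+7-\frac{6(\nu+1)^2}{h+\nu}\ ,
\label{ferm}
\end{equation}
where the sum now includes $j=1$.

As a first application, take $k=1$. Then $n_{1j}+h_j=k_j(t+\ell)$ and $h+\nu=t+\ell$. Multiplying \eqref{ferm} by $t+\ell$ and using \eqref{tau}, everything cancels except $\sigma\le0$. By \eqref{rule2},
\begin{equation}
k=1\ ,\quad h+2\ell>0\qquad\Longrightarrow\qquad \Delta'=t-\tfrac14\ \text{ on all of }X\ .
\label{level1}
\end{equation}
The condition $h+2\ell>0$ follows from $\tr_H\theta^2\ge0$ when $h\ge4$. A model with such a level one factor therefore has no singlets. This explains their absence in the six models of \cite{BKSTV}.

\subsection{Bounding the levels}

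Suppose that $\g_1$ has $k<1$. Since $k>0$ and $\gamma$ is a non-negative integer, either $\ell=1$, or $\gamma\ge1$ and $\ell<0$. We exclude these in turn.

\textbf{Case 1 -- $k<1$ and $\ell=1$}

The left side of \eqref{ferm} is $\sum_jd_j\varphi(\tau_j)$, where
\begin{equation}
\varphi(\tau)=\frac{1+k\tau}{1+t-(1-k)\tau}
\end{equation}
is increasing and convex for $\tau\le t$. By \eqref{tau} the weighted mean of the $\tau_j$ is at least $\tau_0=(19t-6)/d$, which is positive because $t=(h+1)/k>3$. Jensen's inequality gives
\begin{equation}
\sum_jd_j\varphi(\tau_j)\ \ge\ \frac{d(1+k\tau_0)}{t+1}=24+19k-\frac{29+25k}{t+1}\ .
\end{equation}
On the other hand $h+\nu=tk-1+2k<k(t+1)$, so the right side of \eqref{ferm} is less than
\begin{equation}
19+24k-\frac{6(2k+1)^2}{k(t+1)}\ .
\end{equation}
The first expression exceeds the second by $(1-k)\big(5+\frac{6+k}{k(t+1)}\big)>0$, a contradiction.

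\textbf{Case 2 -- $k<1$ and $\gamma\ge1$}

Here $k+\ell=k\ell+1-\gamma<0$, so $\tr_H\theta^2<\Tr\theta^2$. This is the condition for asymptotic freedom of a four-dimensional $N=2$ gauge theory, and the representations it allows are known \cite{BT}. Up to conjugation they are:
\begin{itemize}
\item the fundamental, $\Lambda^2$ and $S^2$ ($N\ge3$) of $\su(N)$, and $\Lambda^3$ for $N=6,7,8$;
\item the vector of $\so(N)$, and the spinors for $N\le14$;
\item the fundamental and traceless $\Lambda^2$ of $\mathfrak{sp}(N)$, and traceless $\Lambda^3$ for $N=3,4$;
\item the ${\bf 7},{\bf 26},{\bf 27},{\bf 56}$ of $\g_2,\mathfrak f_4,\e_6,\e_7$.
\end{itemize}
Only $S^2$ has an eigenvalue of $\theta$ outside $\{0,\pm1\}$. So $\g_1=\su(N)$, and there is a hypermultiplet in $S^2$, of index $N+2$. The other matter has index below $N-2$, so it consists of fundamentals and, for $N=6$, possibly $\hf{\bf 20}$. In the last situation the quartic Casimir requires one fundamental, and the index is then too large. For $N\ge4$ the quartic Casimir thus requires $N-8$ fundamentals, while for $N=3$ there is room for none. In both cases $\gamma=1$, so $k\ell=k+\ell$, and \eqref{a2} gives
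\begin{equation}
N=3:\ \ (k,\ell,t)=(\tfrac14,-\tfrac13,\tfrac{32}3)\ ,\qquad\quad N\ge8:\ \ (k,\ell,t)=(\hf,-1,2N-2)\ .
\end{equation}

Every other factor has $\ell_j>0$, because $n_{1j}\ge0$. By Case 1 it therefore has $k_j\ge1$. Write $\g=\g_1\oplus\g'\oplus\g''$, where $\g'$ collects the factors with $n_{1j}=0$ and $\g''$ those with $n_{1j}>0$. Abelian factors have $n_{1j}=kt+\ell>0$, so $\g'$ is semisimple. The $\theta^2\eta^2$ terms of \eqref{a4} show that $\g''$ acts faithfully on the matter charged under $\g_1$. Hence $\g''\subset\uu(1)$ for $N=3$, and $\g''\subset\uu(1)\oplus\uu(N-8)$ for $N\ge8$.

We will use the fact that a simple algebra with $h_j\ge18$ is $\e_7$, or $\e_8$, or a classical algebra of dimension at least $\hf(h_j+1)(h_j+2)$.

\textbf{Case 2a} -- \emph{$N=3$}

We have $d=251$, so $\dim\g'$ is 242 or 243. A factor of $\g'$ has $k_j=3h_j/28$ and $\ell_j=h_j/7$. Its genus $(3h_j-28)(h_j-7)/196$ is an integer, so 7 divides $h_j$. The value $h_j=7$ gives $k_j<1$, the value $h_j=14$ gives genus $1/2$, and the higher values give $d_j\ge253$. None is possible.

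\textbf{Case 2b} -- \emph{$N\ge8$}

Now $\dim\g'+\dim\g''=D$, where $D=524-(N-24)^2$, and $n_{1j}=(N-2)k_j-\hf h_j$. A simple factor of $\g''$ acts on $\mathbb C^{N-8}$ with index $n_{1j}$. It has $h_j\le N-8$, so $n_{1j}>\hf h_j$. Applying \eqref{gko} to $\mathbb C^{N-8}$, seen as a real space, gives $\frac13(\dim\g''-1)\le N-8$. Thus
\begin{equation}
D-(3N-23)\le\dim\g'\le D\ .
\label{window}
\end{equation}
A factor of $\g'$ has $\ell_j=2k_j$ and $h_j=2k_j(N-2)$. Its level is rational and $(k_j-1)(2k_j-1)$ is an integer, so $2k_j$ is an integer. The value $k_j=1$ contradicts \eqref{level1}, since on $S^2$ we have $\Delta'\ge2(N+2)(N-1)/N>t$. Hence $h_j$ is a multiple of $N-2$, and $h_j\ge3(N-2)$.

If $N\ge13$, such a factor has $d_j\ge595>D$, so $\g'=0$. Then \eqref{window} leaves $N=45,46$, with $D=83,40$. But $\g_1$ contributes $(N^2-1)/(2N+1)>22$ to $c$. A factor with $k_j\ge1$ contributes at least its rank, see \eqref{cr} below. So $\g''$ has rank at most 2 and dimension at most 14, a contradiction.

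For $N\le12$ the possibilities are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$&8&9&10&11&12\\ \hline\hline
range of $\dim\g'$&267--268&295--299&321--328&345--355&367--380\\
possible $d_j$&133, 190, 248&253&325&none&248\\ \hline
\end{tabular}
\end{center}
A sum of possible dimensions falls in the range only for $N=10$, with $\g'=\so(26)$ and $\dim\g''=3$. An $\su(2)\subset\uu(2)$ has index 1, whereas $n_{1j}\ge7$, so $\g''=\uu(1)^3$. Then $c=\frac{99}{21}+\frac{325}{17}+3>25$, which is impossible.

We conclude that $k_i\ge1$ in every model.

\subsection{Bounding the rank and the dimension}

A simple algebra of rank $r_i$ has $d_i\ge r_i(h_i+1)$, with equality exactly when it is simply laced. For $k_i\ge1$ it follows that
\begin{equation}
\frac{k_id_i}{k_i+h_i}\ \ge\ \frac{d_i}{1+h_i}\ \ge\ r_i\ .
\label{cr}
\end{equation}
Together with $c\le25$ this proves (A). Rank 25 requires every simple factor to be simply laced and at level one.

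To prove (B), suppose that $d\ge763$, so that $t\ge32$. Since $c\le25$, some factor has $1+h/k\ge763/25$. By the rank bound it is either $\e_8$ with $k<6/5$, or $\so(N)$ with $32\le N\le51$. All factors have $h_i\le49$, so $d\le50c\le1250$ and $\dim X\le2990$.

For $\e_8$ the only non-trivial representation that fits is the adjoint. With $p$ adjoint hypermultiplets, \eqref{a2} and \eqref{a4} give $k+\ell=5(p-1)$ and $k\ell=6(p-1)$. As $\ell=tk-30>0$, we get $1/k+1/\ell=5/6$. This contradicts $k<6/5$.

For $\so(N)$ only the vector, the adjoint and the symmetric traceless tensor fit. Their quartic indices are $1$, $N-8$ and $N+8$, and the total must be $N-8$. A single adjoint would give $k=0$, so there are $N-8$ vectors. Then $(k,\ell)=(1,-2)$, $t=N-4$ and $d=24N-101$, so $N\ge36$. The inequality $\sigma\ge0$ implies
\begin{equation}
\hf N(N-1)(N-2)\le6(2N-9)^2\ ,
\end{equation}
which fails for $N\ge41$. For $N=36,\dots,40$ the other factors have total dimension $d'=133,121,108,94,79$ and central charge $c'\le25-N/2$.

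If $N\ge37$, their rank is at most 6. Then $h_i\le12$ and $d'\le13c'$, which is false in each case. If $N=36$, their rank is at most 7, and $d'\ge19c'$ leaves only $\e_7$ at level one. Since $n_{12}=12\neq0$, this $\e_7$ acts non-trivially on the 56 vectors of $\so(36)$ in $X$. So $X$ contains $(36,56)$, which exhausts its dimension.

This spectrum is indeed anomaly free. Let $u$ and $v$ be the norms of the $\so(36)$ and $\e_7$ parts of $\xi$. The standard trace identities give
\begin{equation}
\tr_H\xi^2-\Tr\xi^2=12(15v-u)\ ,\qquad \tr_H\xi^4-\Tr\xi^4=6(u+v)(14v-2u)\ ,
\end{equation}
which solve \eqref{a0}--\eqref{a4} with $t=32$ and $K=u+v$. This proves (B).

\section{Solutions by means of lattices}

We use two facts about a positive definite even lattice $L$ of rank $r$. The first is Milgram's formula \cite{MH},
\begin{equation}
\sum_{x\in L^*/L}e^{\pi i|x|^2}=\sqrt{\det L}\ e^{2\pi ir/8}\ .
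\label{milgram}
\end{equation}
For $r=25$ and $\det L=2$, it shows that the norms in $L^*\setminus L$ are $1/2$ modulo 2. The second is Borcherds' classification \cite{B1,B2}. There are 121 even lattices of rank 25 and determinant 2, and no two have isomorphic root systems; both statements are recorded in \cite[\S1]{Ch}.

If $v\in L^*$ has norm $1/2$, then $2v$ is a root whose products with $L$ are even. In that case $L$ is the sum of $A_1$ and one of the 24 Niemeier lattices. We call the other $121-24=97$ lattices \emph{admissible}.

\subsection{The construction}

Let $L$ be admissible, and define
\begin{equation}
\Phi=\{\alpha\in L:\ |\alpha|^2=2\}\ ,\qquad \Psi=\{w\in L^*:\ |w|^2=5/2\}\ .
\end{equation}
Let $\g$ have Cartan subalgebra $L\otimes\mathbb R$ and root system $\Phi$. It has abelian factors if $\Phi$ does not span. We have $\alpha\cdot w\in\{0,\pm1\}$, because $\alpha\cdot w=2$ would give $|w-\alpha|^2=1/2$. Each Weyl orbit in $\Psi$ is therefore the weight system of an irreducible minuscule representation. Let $X$ be the sum of these.

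We first check that $X$ is pseudo-real. Since $\Psi=-\Psi$, the complex constituents come in conjugate pairs. The highest weight $\lambda$ of a self-conjugate constituent is reversed by the longest Weyl element. Like every involution in a Weyl group, this element is a product of reflections in orthogonal roots \cite{Carter}. So $\lambda$ is half a sum of orthogonal roots, and its norm shows that there are five of them. Under the corresponding $\su(2)^5$ the highest weight vector generates $(2,2,2,2,2)$, which contains the lowest weight vector. The invariant bilinear form is non-zero on this subspace, and hence antisymmetric.

Next we verify the anomaly equations. For a harmonic polynomial $P$ of degree $\delta$, put
\begin{equation}
\Theta_0=\sum_{v\in L}P(v)q^{|v|^2/2}\ ,\qquad \Theta_1=\sum_{v\in L^*\setminus L}P(v)q^{|v|^2/2}\ .
\end{equation}
The pair $\Theta$ is a modular form of weight $25/2+\delta$ for the Weil representation of $L^*/L$ \cite{B3}. The lattice $A_1$ has the same discriminant form. So the same representation acts on its theta series and on the Serre derivative of that series,
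\begin{equation}
\vartheta=\big(1+2q+\dots,\ 2q^{1/4}+2q^{9/4}+\dots\big)\ ,\qquad
D\vartheta=\big(-\tfrac1{24}+\dots,\ \tfrac5{12}q^{1/4}+\dots\big)\ ,
\end{equation}
which have weights $1/2$ and $5/2$. The determinant of the representation equals $i$ on $\tau\to\tau+1$, so it is the character of $\eta(\tau)^6$. It follows that
\begin{equation}
f=\frac{\Theta_0\vartheta_1-\Theta_1\vartheta_0}{\eta^6}\ ,\qquad
f'=\frac{\Theta_0D\vartheta_1-\Theta_1D\vartheta_0}{\eta^6}
\end{equation}
are holomorphic modular forms for $SL(2,\Z)$, of weights $10+\delta$ and $12+\delta$.

For $P=1$ we must have $f=2E_{10}=2-528q+\dots$. The form $f'$ for $\delta=2$ and the form $f$ for $\delta=4$ are cusp forms of weight 14, and so vanish. The coefficients of $q$ in these three statements give
\begin{equation}
|\Psi|=2|\Phi|+540\ ,\qquad \sum_\Psi P_2=-10\sum_\Phi P_2\ ,\qquad \sum_\Psi P_4=2\sum_\Phi P_4\ .
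\label{design}
\end{equation}
Since $d=|\Phi|+25$, the first relation is the gravitational condition $n_H=d+245$. Note that $|\Phi|=24t-30$. In the other two we take
\begin{equation}
P_2=(v\cdot\xi)^2-\tfrac1{25}|v|^2|\xi|^2\ ,\qquad
P_4=(v\cdot\xi)^4-\tfrac6{29}|v|^2|\xi|^2(v\cdot\xi)^2+\tfrac1{261}|v|^4|\xi|^4\ ,
\end{equation}
and obtain
\begin{align}
\tr_H\xi^2+5\Tr\xi^2&=\tfrac1{25}\big(\tfrac52n_H+10|\Phi|\big)|\xi|^2=12(t+1)|\xi|^2\ ,\label{l2}\\
\tr_H\xi^4-\Tr\xi^4&=\tfrac6{29}|\xi|^2\big(\tfrac52\tr_H\xi^2-2\Tr\xi^2\big)-\tfrac1{261}\big(\tfrac{25}4n_H-4|\Phi|\big)|\xi|^4\nonumber\\
&=6t|\xi|^4-3|\xi|^2\Tr\xi^2\ .\label{l4}
\end{align}
These are \eqref{a0}--\eqref{a4} with $K=|\xi|^2$. They hold on the Cartan subalgebra, and hence on all of $\g$. Every admissible lattice therefore defines a model of rank 25. The 97 models are distinct because their root systems are.

\subsection{The weights of a model of rank 25}\label{sec:weights}

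Conversely, take any model of rank 25. It is simply laced with all $k_i=1$, so $K=|\xi|^2$ and the anomaly equations take the final forms in \eqref{l2} and \eqref{l4}. Let $\Phi$ be its roots, and $\Psi$ the weights of $X$, counted with multiplicity.

On the Cartan subalgebra $\tr\wK=25t-|\Phi|=t+30$. Contracting \eqref{a2} and \eqref{a4} over this subalgebra gives
\begin{equation}
\hf\sum_\Psi|w|^2=2|\Phi|+12(t+55)=\tfrac52n_H\ ,\qquad
\hf\sum_\Psi|w|^4=4|\Phi|+54(t+30)=\tfrac{25}4n_H\ .
\end{equation}
The variance vanishes, so every weight has norm $5/2$. Also $\alpha\cdot w\in\{0,\pm1\}$, since otherwise $w\mp\alpha$ would be a weight of norm $1/2$.

Let $m(w)$ be the number of roots that are not orthogonal to $w$. On the irreducible representation containing $w$ we have $\Delta'=\frac14(5+m(w))$. By \eqref{rule2}, the mean of $m$ over $\Psi$ is at least $4t-6$.

Now put $\xi=w_0\in\Psi$ in \eqref{l2} and \eqref{l4}. Then $\Tr\xi^2=\Tr\xi^4=m(w_0)$, and
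\begin{equation}
\hf\sum_{w\in\Psi}\big((w\cdot w_0)^2-\tfrac14\big)^2=24t-4m(w_0)\ .
\end{equation}
The weights $\pm w_0$ contribute at least 36 to the left side. The weights $\pm(w_0-\alpha)$ with $\alpha\cdot w_0=1$ contribute at least $2m(w_0)$. Hence $m(w_0)\le4t-6$. Comparing with the mean, equality holds for every weight, and all other terms in the sum vanish. Since $m$ is even, we have shown that
\begin{equation}
2t\in\Z\ ,\qquad w\cdot w'\in\Z+\hf\quad\text{for all }w,w'\in\Psi\ .
\label{half}
\end{equation}

We also need to know which vectors have small products with all roots and weights. Let $\xi\ne0$ satisfy $\alpha\cdot\xi\in\{0,\pm1\}$ for all $\alpha\in\Phi$, and put $s=\Tr\xi^2=\Tr\xi^4$.

\textbf{Type I} -- \emph{$w\cdot\xi=\pm\hf$ for all $w\in\Psi$}

The anomaly equations read
\begin{equation}
6t+60+5s=12(t+1)|\xi|^2\ ,\qquad \tfrac32t+15-s=6t|\xi|^4-3s|\xi|^2\ .
\end{equation}
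Eliminating $s$ gives $(2|\xi|^2-9)\big((2t+12)|\xi|^2-t-10\big)=0$. The second root makes $s$ negative, so $|\xi|^2=9/2$.

\textbf{Type II} -- \emph{$w\cdot\xi\in\{0,\pm1\}$ for all $w\in\Psi$}

The left sides of \eqref{a2} and \eqref{a4} are equal, so $(|\xi|^2-2)(\wK(\xi)-2)=4$. In particular $|\xi|^2\ne2$. Moreover $(\tr_H-\Tr)\,\xi^3\eta=(\tr_H-\Tr)\,\xi\eta$ for every $\eta$ in the Cartan subalgebra, which gives
\begin{equation}
(|\xi|^2-4)\,\wK(\xi,\eta)=(4-\wK(\xi))\ \xi\cdot\eta\ .
\end{equation}
So either $|\xi|^2=4$, or $\xi$ is an eigenvector of $\wK$. In the second case its eigenvalue $\ell$ is one of the $\ell_i=t-h_i\in\hf\Z$, it is non-zero, and
\begin{equation}
|\xi|^2=2+2/\ell\ .
\label{eig}
\end{equation}

\subsection{Completeness of the list}

By \eqref{half}, the roots and the sums $w+w'$ generate an even lattice, whose dual contains $\Psi$. It has rank 25 by \eqref{l2}. Fix $w_0\in\Psi$, and enlarge this lattice to an even lattice $L$ that is maximal subject to $w_0\in L^*$. We claim that $\det L=2$.

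Since $2w_0\in L$ and $|w_0|^2\notin\Z$, there is an orthogonal splitting
\begin{equation}
L^*/L=\langle w_0\rangle\oplus A\ ,\qquad A=\{x\in L^*:\ x\cdot w_0\in\Z\}/L\ .
\end{equation}
By maximality, $Q(x)=\hf|x|^2$ mod 1 is non-zero on every non-zero element of $A$. Milgram's formula \eqref{milgram} becomes
\begin{equation}
\sum_{x\in A}e^{2\pi iQ(x)}=\sqrt{|A|}\ .
\label{gauss}
\end{equation}

Let $x$ be a non-zero element of $A$, and let $\xi$ be a shortest vector in $x+L+\Z w_0$. Adding a root or a weight cannot shorten $\xi$, so $|\alpha\cdot\xi|\le1$ and $|w\cdot\xi|\le5/4$. If $\xi\in x+w_0+L$, it is of type I, and $Q(x)=\frac94-\frac54=0$ mod 1, which is excluded. So $\xi\in x+L$ is of type II, and $|\xi|^2\ne4$. By \eqref{eig},
\begin{equation}
Q(x)=1/\ell\ \text{ mod }1
\end{equation}
for an eigenvalue $\ell$ of $\wK$. This eigenvalue obeys two divisibility conditions.
\begin{itemize}
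\item By \eqref{a2}, $12(1+\ell)|\xi|^2=24(1+\ell)^2/\ell$ is an integer. So $24/\ell\in\Z$. As $2\ell\in\Z$ and $Q(x)\neq0$, this leaves $|\ell|\in\{\frac32,2,3,4,6,8,12,24\}$.
\item For every other eigenvalue $\ell'$ of $\wK$ we have $2\ell'/\ell\in\Z$. To see this, note that $\tr_H-\Tr$ of $\zeta^4-\zeta^2$ is divisible by 12 whenever $\zeta$ has integer products with $\Phi$ and $\Psi$. Equivalently, $(|\zeta|^2-2)(\wK(\zeta)-2)$ is even. If $\ell'$ belongs to a simple factor, take $\zeta=\xi+\alpha$ with $\alpha$ a root of that factor. Then $4(\ell+\ell'+1)+4\ell'/\ell$ is even, as required. For the centre $\ell'=t$, and the claim follows because $\hf\Tr\xi^2=2(t-\ell)-2+2t/\ell$ is an integer.
\end{itemize}
If $|\ell|=6,12$ or $24$, then $3x$ is a non-zero element whose eigenvalue has $|\ell'|=2,4$ or $8$. If $|\ell|=8$, then $2x$ is a non-zero element with $|\ell'|=2$. Each of these violates the second condition. Thus $Q(x)\in\{\frac12,\pm\frac13,\pm\frac14\}$ for all $x\ne0$. The real part of the left side of \eqref{gauss} is then at most 1. So $A$ is trivial and $\det L=2$.

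It remains to show that $L^*=L\cup(L+w_0)$ has no further short vectors.
\begin{itemize}
\item A vector of norm $1/2$ would be of type I by the Cauchy--Schwarz inequality, which is impossible. So $L$ is admissible.
\item A vector $\xi\notin\Phi$ of norm 2 cannot have $w\cdot\xi=\pm2$, since $w\mp\xi$ would have norm $1/2$. It would therefore be of type II, which is impossible.
\item Let $\xi\notin\Psi$ have norm $5/2$. As before $|\alpha\cdot\xi|\le1$. If $w\cdot\xi=3/2$, then $w-\xi$ has norm 2 and so lies in $\Phi$. But then $\xi$ is a Weyl reflection of $w$, and lies in $\Psi$. So $\xi$ would be of type I, which is impossible.
\end{itemize}
The model is thus the one constructed from $L$. There are exactly 97 models of rank 25, and each is determined by its gauge algebra.

\subsection{Global anomalies of the new models}

Take $G$ to be the product of the simply connected simple factors and the torus whose cocharacter lattice is $L\cap\Phi^\perp$. The criteria of \cite{MMP,MM}, as applied in \cite{BST}, ask for a unimodular string charge lattice $\Lambda$ with the following properties. The vector $a$ is characteristic in $\Lambda$. The vectors $b_i$ and $\hf b_R$ lie in $\Lambda$, as does $\hf(K(\xi),\wK(\xi))$ for every cocharacter $\xi$ of the torus. In addition, the seventh spin bordism group of the classifying space of the gauge group must vanish.

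Since $2t\in\Z$ by \eqref{half}, the lattice
\begin{equation}
\Lambda=\Z\,(1,t)\oplus\Z\,(0,1)\ ,\qquad\text{with Gram matrix}\quad\begin{pmatrix}2t&1\\1&0\end{pmatrix},
\end{equation}
is unimodular. It contains $a=(-2,-2)$, $b_i=(1,t-h_i)$ and $\hf b_R=(1,-t)$. It also contains $\hf|\xi|^2(1,t)$, because $L$ is even. The products of $a$ with the two basis vectors are $-2-2t$ and $-2$, so $a$ is characteristic. The bordism group vanishes for all products of $U(1)$ and simply connected simple groups, by Tachikawa's appendix to \cite{BST}. Positivity was shown in section 2. This completes the proof of (C).

At rank 25, the congruence $n_V\equiv8$ mod 12 of \cite{BST} is thus a consequence of local anomaly cancellation. The relations $|\Phi|=12(2t-1)-18$ and $\sigma=0$ reproduce Borcherds' formulae for the number of roots and the norm of the Weyl vector, with $2t-1$ as his height \cite{B1,B2}.

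\section{Conclusions}

For $U(1)_R$ gauged supergravity with $n_T=1$, we have shown that local anomaly cancellation implies ${\rm rank}\,G\le25$ and $n_V\le764$, and we have determined all the models of maximal rank. In particular $n_H\le1008$, so there are finitely many models with semisimple $G$, and an exhaustive search needs no arbitrary cutoff. The conditions $c\le25$, $\sigma\ge0$ and \eqref{level1} should shorten such a search considerably. We have not enumerated the models of lower rank.

The bound on $c$ is also saturated below rank 25. The three models of \cite{RSSS,AKR,AK} have groups $E_6\times E_7$, $G_2\times E_7$ and $F_4\times Sp(9)$, at levels $(1,3)$, $(3,3)$ and $(2,1)$. Each has $c=25$, and so all its hypermultiplets have weight $5/4$. The lattice models are read off from chiral algebras with $c=25$ and a single non-trivial primary of weight $5/4$. This suggests that other chiral algebras of the same kind account for further models, but we have not proved it.

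Our bounds do not cover $n_T>1$, $Sp(1)_R$ gauging or diagonal gaugings, although the variance argument can be set up in each of these cases. Whether any of the 97 models has a UV completion remains open.

\appendix
\section{Explicit solutions of rank 25}

We list ten of the 97 models, omitting the factor $U(1)_R$. None of them appears in \cite{BKSTV,BST,BY}. In each case $b_i=(1,\ell_i)$ with $\ell_i=t-h_i$, and $n_V=24t-4$.

The entries can be checked without the lattices. For a single factor with $n=2\ell_i$, equations \eqref{a2} and \eqref{a4} are solved by the following matter:
\begin{itemize}
\item $16+6n$ doublets of $SU(2)$, or $18+6n$ triplets of $SU(3)$;
\item $16+(8-N)n$ fundamentals and $n+2$ antisymmetric tensors of $SU(N)$, where for $N=6$ any ${\bf 15}$ may be replaced by ${\bf 6}+\hf{\bf 20}$;
\item $N-4+n$ vectors of $\Spin(N)$ and spinors of total dimension $16(n+4)$, shared equally between the two chiralities if $N=8$;
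\item $n+6$ copies of the ${\bf 27}$ of $E_6$, or $\hf(n+8)$ copies of the ${\bf 56}$ of $E_7$.
\end{itemize}
For each pair of factors, the products of indices, summed with multiplicity over the matter charged under both, must equal $\ell_i+\ell_j$. The indices are 1 and $N-2$ for the fundamental and antisymmetric of $SU(N)$, 6 for the ${\bf 20}$ of $SU(6)$, 2 for a vector, a quarter of the dimension for a spinor, and 12 for the ${\bf 56}$.

\begin{enumerate}
\item $\Spin(36)\times E_7$, \ $t=32$:

$\hf(36,56)$

\item $SU(24)\times SU(3)$, \ $t=49/2$:

$(276,3)$

\item $\Spin(28)\times\Spin(20)\times SU(2)$, \ $t=24$:

$\hf(28,20,2)+\hf(1,512,1)$

\item $\Spin(24)\times E_7\times\Spin(12)$, \ $t=20$:

$\hf(24,1,32)+\hf(1,56,12)$

\item $SU(16)\times E_7\times SU(4)$, \ $t=17$:

$(120,1,4)+\hf(1,56,6)$

\item $\Spin(20)\times\Spin(16)\times\Spin(12)\times SU(2)$, \ $t=16$:

$\hf(20,1,12,2)+\hf(1,128,1,2)+\hf(1,16,32,1)$

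\item $\Spin(16)^2\times E_7\times SU(2)^2$, \ $t=16$:

$\hf(16,16,1,2,1)+\hf(128,1,1,1,2)+\hf(1,128,1,1,2)+\hf(1,1,56,2,2)$

\item $E_6\times SU(6)^3\times\Spin(8)$, \ $t=9$:

$(1,6,6,6,1)+\hf(1,20,1,1,8_v)+\hf(1,1,20,1,8_s)+\hf(1,1,1,20,8_c)$

\item $\Spin(12)\times\Spin(8)^4\times SU(2)^3$, \ $t=8$:

Use $p\in\{v,s,c\}$ to label both the $SU(2)$ factors and the three ways of dividing the $\Spin(8)$ factors into two pairs. Each pair in division $p$ carries $\hf(8_p,8_p,2)$, with the doublet in $SU(2)_p$. There is also one $\hf(12,2,2,2)$ of $\Spin(12)\times SU(2)^3$.

\item $\Spin(8)^4\times SU(2)^9$, \ $t=6$:

Label the $SU(2)$ factors by the points of the affine plane over $\mathbb F_3$, and the $\Spin(8)$ factors by its four classes of parallel lines. Assign $8_v,8_s,8_c$ to the three lines of each class. Each of the twelve lines carries $\hf(8,2,2,2)$, with one doublet for each of its points.
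\end{enumerate}

\begin{thebibliography}{99}

\bibitem{SS} A. Salam and E. Sezgin, Phys. Lett. B {\bf 147} (1984) 47.

\bibitem{RSSS} S. Randjbar-Daemi, A. Salam, E. Sezgin and J. Strathdee, \emph{An anomaly free model in six dimensions}, Phys. Lett. B {\bf 151} (1985) 351.

\bibitem{AKR} S. D. Avramis, A. Kehagias and S. Randjbar-Daemi, \emph{A new anomaly-free gauged supergravity in six dimensions}, hep-th/0504033.

\bibitem{AK} S. D. Avramis and A. Kehagias, \emph{A systematic search for anomaly-free supergravities in six dimensions}, hep-th/0508172.

\bibitem{ST} R. Suzuki and Y. Tachikawa, \emph{More anomaly-free models of six-dimensional gauged supergravity}, hep-th/0512019.

\bibitem{BKSTV} K. Becker, A. Kehagias, E. Sezgin, D. Tennyson and A. Violaris, \emph{New anomaly free supergravities in six dimensions}, arXiv:2311.03337.

\bibitem{BST} K. Becker, E. Sezgin and D. Tennyson, with an appendix by Y. Tachikawa, \emph{Global anomalies in 6D gauged supergravities}, arXiv:2507.22127.

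\bibitem{BY} K. Becker and Q. You, \emph{Anomaly-free spectra, unimodular lattices and 6D R-symmetry gauged supergravity}, arXiv:2605.17643.

\bibitem{BSY} K. Becker, E. Sezgin and Q. You, \emph{Anomaly-free six-dimensional $Sp(1)_R$-gauged supergravities}, arXiv:2610.04131.

\bibitem{GPSS} X. Guo, Y. Pang, H. Samtleben and E. Sezgin, \emph{Diagonally gauged anomaly-free 6D supergravities and their vacua}, arXiv:2607.21311.

\bibitem{KT} V. Kumar and W. Taylor, \emph{A bound on 6D $N=1$ supergravities}, arXiv:0910.1586.

\bibitem{KMT} V. Kumar, D. R. Morrison and W. Taylor, \emph{Global aspects of the space of 6D $N=1$ supergravities}, arXiv:1008.1062.

\bibitem{KVX} H.-C. Kim, C. Vafa and K. Xu, \emph{Finite landscape of 6d $N=(1,0)$ supergravities}, arXiv:2411.19155.

\bibitem{B1} R. E. Borcherds, \emph{The Leech lattice and other lattices}, math/9911195.

\bibitem{B2} R. E. Borcherds, \emph{Classification of positive definite lattices}, math/9912236.

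\bibitem{Venkov} B. B. Venkov, chapter 18 of J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, Springer.

\bibitem{SW} A. N. Schellekens and N. P. Warner, \emph{Anomalies, characters and strings}, Nucl. Phys. B {\bf 287} (1987) 317.

\bibitem{Sch} A. N. Schellekens, \emph{Meromorphic $c=24$ conformal field theories}, hep-th/9205072.

\bibitem{KSV} H.-C. Kim, G. Shiu and C. Vafa, \emph{Branes and the swampland}, arXiv:1905.08261.

\bibitem{GKO} P. Goddard, A. Kent and D. Olive, Phys. Lett. B {\bf 152} (1985) 88; P. Goddard, W. Nahm and D. Olive, Phys. Lett. B {\bf 160} (1985) 111.

\bibitem{BT} L. Bhardwaj and Y. Tachikawa, \emph{Classification of 4d $N=2$ gauge theories}, arXiv:1309.5160.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer (1973), appendix 4.

\bibitem{Ch} G. Chenevier, \emph{The characteristic masses of Niemeier lattices}, arXiv:2002.03707.

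\bibitem{Carter} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. {\bf 25} (1972) 1.

\bibitem{B3} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. {\bf 132} (1998) 491, Theorem 4.1.

\bibitem{MMP} S. Monnier, G. W. Moore and D. S. Park, \emph{Quantization of anomaly coefficients in 6D $N=(1,0)$ supergravity}, arXiv:1711.04777.

\bibitem{MM} S. Monnier and G. W. Moore, \emph{Remarks on the Green--Schwarz terms of six-dimensional supergravity theories}, arXiv:1808.01334.

\end{thebibliography}
\end{document}
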